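\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title[The vertex Riesz transform without local doubling]
{The vertex Riesz transform on graphs without local doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a weighted graph with normalized Laplacian, we replace the one-step
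doubling constant by a profile $H(t)$ that is finite on every graph. The
vertex Riesz transform is of weak type $(1,1)$ if $H$ has an increasing
concave majorant $\psi$ with $\int_1^\infty\psi(t)t^{-2}\,dt<\infty$,
and this integral condition is optimal. Weak type $(1,1)$ is equivalent
to a capacitary inequality, and an arbitrarily small relative change of
the weights can destroy it. For $1<p<2$, with no geometric hypothesis,
the $\ell^p$ gradient estimate for the heat semigroup is equivalent to
restricted strong type $(p,p)$ of the transform. It implies $\ell^q$
boundedness for $p<q\le2$, but not for $q=p$. The growth exponent of $H$
determines the range of boundedness below $2$, up to its endpoint.
\end{abstract}

\maketitle

\section{Introduction}

A Riesz transform estimate bounds the gradient of a function by the
square root of the Laplacian applied to it. Coulhon and Duong
\cite{CD} conjectured that such an estimate holds in $L^p$, $1<p\le2$,
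on every complete manifold. Chen--Jiang--Li--Li \cite{CJLL} recently
proved this, together with weak type $(1,1)$, by extending the obstacle
method of Ouyang--Spector--Stockdale \cite{OSS}.

For the vertex, or carr\'e-du-champ, gradient on a graph, the
corresponding statement is false. Chen--Coulhon--Hua \cite{CCH}
constructed a tree on which it fails for every $1<p<2$. For stable jump
processes on $\mathbb R^d$, the admissible range of $p$ depends on the
dimension and on the order; see \cite{Stein1961} and
\cite[Appendix~C]{JMP}. Positive results on graphs under volume doubling
and heat-kernel bounds are due to Russ \cite{Russ} and to
Chen--Coulhon--Feneuil--Russ \cite{CCFR}. Dungey \cite{Dungey} obtained
the gradient estimate for the heat semigroup from the one-step doubling
condition
\[
 H_1=\sup_x\frac{m(B(x,1))}{m(x)}<\infty
\]
alone.

The work closest to ours is that of Wang \cite{Wang}. It shows that the
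edge transform is always of weak type $(1,1)$, and that the vertex
transform is of weak type $(1,1)$ with constant $H_1+1$, hence bounded on
$\ell^p$ for $1<p\le2$, whenever $H_1<\infty$. This hypothesis forces
bounded degrees and comparable masses at adjacent vertices. It also
counts an edge of very small weight as fully as any other edge. We ask
what should replace it.

Our answer uses a profile $H(t)$, which measures the set where a gradient
is large in terms of the support and the energy of the function. It
increases to $H_1$ as $t\to\infty$. Weak type $(1,1)$ forces $H(t)=O(t)$,
and it follows from a Dini strengthening of this bound that cannot be
relaxed. We also give an exact capacitary criterion, and we show that no
exact criterion can be invariant under bounded changes of the weights.
For $1<p<2$ we find the critical exponent of an arbitrary graph and
identify it with the critical exponent for the gradient of the heat
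semigroup. This is a counterpart of the theorem of
Auscher--Coulhon--Duong--Hofmann \cite{ACDH}, which concerns $p>2$ on
doubling manifolds with a Poincar\'e inequality.

We apply the obstacle decomposition of \cite{Wang} at all dyadic heights
and take consecutive differences, as in the classical construction of
atomic decompositions. The gradients of the resulting pieces have tails
outside their supports. Adding these tails in weak $\ell^1$ by the lemma
of Stein and Weiss \cite{SW} would cost a logarithm. We avoid the loss by
cutting each piece according to its size relative to the sum of the
preceding ones. This step and the passage between semigroup and support
estimates use variants of Maz'ya's truncation method \cite{Mazya,BCLS}.

\section{Setting and main results}\label{sec:setting}

\subsection{The normalized Laplacian and the vertex transform}
Let $V$ be a countable set with at least two points, and let
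$\mu_{xy}=\mu_{yx}\ge0$ satisfy $m(x)=\sum_y\mu_{xy}<\infty$. Two
vertices are adjacent if $\mu_{xy}>0$, and the resulting graph $G$ is
assumed connected. We allow loops and infinite degrees. The ball $B(x,1)$
consists of $x$ and its neighbors. Functions are real-valued, and all
norms are taken with respect to $m$. Let $c_{00}$ be the space of
finitely supported functions. The letters $c,C$ denote positive constants
that may change from line to line.

Put $P(x,y)=\mu_{xy}/m(x)$ and $\Delta=I-P$. The vertex differential
$Dv(x)$ is the element $y\mapsto(v(x)-v(y))/\sqrt2$ of the fiber
$\ell^2(V,P(x,\cdot))$, so that
\[
 |Dv(x)|^2=\frac12\sum_yP(x,y)|v(x)-v(y)|^2 .
\]
In particular,
\begin{equation}\label{eq:zero}
 |Dv(x)|^2=\tfrac12P(v^2)(x)\qquad\text{if }v(x)=0 .
\end{equation}
The energy of $v\in\ell^2$ is
$\cE(v)=\norm{Dv}_2^2=\norm{\Delta^{1/2}v}_2^2$. The vertex Riesz
transform is the $\ell^2$ contraction $\cR$ determined by
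$D=\cR\Delta^{1/2}$ and $\cR=0$ on $\ker\Delta$. Let
$W(G)\in[0,\infty]$ be the least constant such that
\[
 \lambda\,m\{|\cR f|>\lambda\}\le W(G)\norm f_1
 \qquad(f\in\ell^1\cap\ell^2,\ \lambda>0).
\]

As in \cite{Wang}, write $\sqrt{1-z}=1-\sum_{n\ge1}c_nz^n$, where $c_n>0$
and $\sum_nc_n=1$. Then
\[
 \Delta^{1/2}=I-Q,\qquad Q=\sum_{n\ge1}c_nP^n .
\]
Like $P$, the operator $Q$ is positive, contracts every $\ell^r$, and
preserves the mass $\sum_xh(x)m(x)$ of $h\in\ell^1$. For $\kappa>0$, set
$A_\kappa=\Delta^{1/2}+\kappa I$. By the spectral theorem,
\begin{equation}\label{eq:shift}
 \norm{DA_\kappa^{-1}f}_2\le\norm f_2,\qquad
 \lim_{\kappa\downarrow0}\norm{DA_\kappa^{-1}f-\cR f}_2=0 .
\end{equation}
Convergence in $\ell^2$ implies convergence in every fiber. By Fatou's
lemma, weak or strong bounds for $DA_\kappa^{-1}$ that are uniform in
$\kappa$ therefore pass to $\cR$. In the same way, bounds proved on
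$c_{00}$ pass to functions in $\ell^2$ by truncation to finite sets. We
use both facts without further comment.

\subsection{The locality profile}
Write $s(v)=m(\supp v)$, and let $\cF\subset\ell^1\cap\ell^2$ be the
space of $v\in\ell^2$ with $s(v)<\infty$. For $t>0$, define
\[
 J_t(v)=s(v)+t^{-2}\cE(v),\qquad
 H(t)=\sup_{0\ne v\in c_{00}}\frac{m\{|Dv|>1\}}{J_t(v)} .
\]
We call $H$ the \emph{locality profile} of $G$. Since
$J_{t/\lambda}(v/\lambda)=J_t(v)$,
\begin{equation}\label{eq:profile}
 m\{|Dv|>\lambda\}\le H(t/\lambda)J_t(v)
 \qquad(v\in\cF,\ t,\lambda>0).
\end{equation}
The profile is nondecreasing. Chebyshev's inequality and the bound
$m\{Dv\ne0\}\le H_1s(v)$ give
\[
 H(t)\le\min\{t^2,H_1\}.
\]
Testing on large multiples of $\one_{\{x\}}$ shows that $H(t)\to H_1$ as
$t\to\infty$. The hypothesis of \cite{Wang} thus says exactly that $H$ is
bounded. If each weight is multiplied by a factor between $L^{-1}$ and
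$L$, then $m$, $\cE$ and $|Dv|$ change by a factor at most $L$, and $H$
changes by a factor at most $L^4$.

\subsection{Endpoint estimates}
\begin{theorem}[Profile criterion]\label{thm:dini}
Put $\omega(t)=\sup_{r\ge t}H(r)/r$. There is an absolute constant $C$
such that, for every graph and every $T\ge1$,
\begin{equation}\label{eq:main}
 \sup_{t>0}\frac{H(t)}t\le W(G)\le
 C\left(T+\int_T^\infty\omega(t)\,\frac{dt}t\right).
\end{equation}
\end{theorem}

For instance, $H(t)=O(t/(\log t)^{1+\varepsilon})$ with $\varepsilon>0$
suffices for weak type $(1,1)$. Proposition~\ref{prop:lattice} verifies
the criterion for long-range walks on $\Z^d$, including locally finite
graphs of unbounded degree.

If $H_1<\infty$, the choice $T=\sqrt{H_1}$ gives $W(G)\le C\sqrt{H_1}$.
(This special case can also be obtained by optimizing the height in the
proof of \cite{Wang}.) The order is attained on every $d$-regular simple
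graph with unit weights. There $H_1=d+1$, and testing with $t=2\sqrt d$
and $v=t\one_{\{x\}}$ gives $H(t)\ge d/2$, so that $W(G)\ge\sqrt d/4$.

For a finite nonempty set $B\subset V$ and $f\ge0$, put
\[
 Q_Bf=\one_{B^c}Q(\one_{B^c}f),\qquad
 \cG_Bf=\sum_{j\ge0}Q_B^j(\one_{B^c}f).
\]
Thus $\cG_B$ is the Green operator of the chain $Q$ killed on $B$. With
$\inf\varnothing=\infty$, define
\[
 \capa(B)=\inf\bigl\{\norm f_1:
     f\ge0,\ P\bigl((\cG_Bf)^2\bigr)>2\text{ on }B\bigr\}.
\]
This quantity involves only positive kernels.

\begin{theorem}[Capacitary criterion]\label{thm:cap}
Let $K(G)=\sup_Bm(B)/\capa(B)$. Then
\[
 \tfrac12K(G)\le W(G)\le4K(G)+4 .
\]
\end{theorem}

\subsection{Strong estimates and optimality}
\begin{theorem}[The range of exponents]\label{thm:strong}
For $1<p<2$, the following estimates, each required for all
$v\in c_{00}$, are equivalent:
\begin{enumerate}
\item[(i)] $\norm{Dv}_p\le Cs(v)^{1/p-1/2}\norm{Dv}_2$;
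\item[(ii)] $\norm{Dv}_p^2\le C\norm v_p\norm{\Delta v}_p$;
\item[(iii)] $\norm{De^{-t\Delta}v}_p\le Ct^{-1/2}\norm v_p$ for all $t>0$;
\item[(iv)] $\norm{\cR v}_p\le Cs(v)^{1/p}\norm v_\infty$.
\end{enumerate}
They hold if $\cR$ is bounded on $\ell^p$, and they imply that $\cR$ is
bounded on $\ell^q$ for $p<q\le2$. Moreover, let
\[
 p_*=\max\left\{1,\ \limsup_{t\to\infty}\frac{\log H(t)}{\log t}\right\}
 \in[1,2].
\]
Then $\cR$ is bounded on $\ell^p$ for $p_*<p\le2$, and it is not of weak
type $(p,p)$ for $1\le p<p_*$.
\end{theorem}

The equivalence of (ii) and (iii) is standard; see \cite{CCH}. One might
hope that $H(t)=O(t)$ characterizes weak type $(1,1)$ and that (iii)
characterizes $\ell^p$ boundedness. Both statements are false. The
counterexamples in the next theorem are infinite, have bounded degree,
and have no loops, so they belong to the setting of \cite{Wang}.

\begin{theorem}[Optimality]\label{thm:sharp}
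\leavevmode
\begin{enumerate}
\item[(a)] Let $\psi:[1,\infty)\to(0,\infty)$ be nondecreasing, with
$\psi(t)/t$ nonincreasing. The condition $H(t)=O(\psi(t))$ implies
$W(G)<\infty$ for all graphs if and only if
$\int_1^\infty\psi(t)t^{-2}\,dt<\infty$.
\item[(b)] There are graphs $G_\theta$, $0\le\theta<1$, with the same
edges and the same vertex measure, whose weights satisfy
$(1-\theta)\mu^{(0)}\le\mu^{(\theta)}\le(1+\theta)\mu^{(0)}$, such that
$W(G_\theta)<\infty$ if and only if $\theta>0$.
\item[(c)] For every $1<p<2$, there is a graph that satisfies
\textup{(i)--(iv)} of Theorem~\ref{thm:strong} and on which $\cR$ is not
of weak type $(p,p)$.
\end{enumerate}
\end{theorem}

The graphs in (b) have comparable profiles. Hence the gap between the two
sides of \eqref{eq:main} cannot be closed by any condition on the order
of growth of $H$. It also follows that the transform on $G_0$ is bounded
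on $\ell^p$ for all $1<p\le2$ without being of weak type $(1,1)$.

\section{A multiscale obstacle decomposition}\label{sec:obstacle}

The first lemma is \cite[Corollary~3.3]{Wang}. We recall the argument,
which does not need local finiteness.

\begin{lemma}[One height]\label{lem:obstacle}
For $f\in\ell^1\cap\ell^2$ and $\lambda,\kappa>0$, one can write
$f=b+A_\kappa w$ with $w\in\cF$ and
\[
 \lambda s(w)\le\norm f_1,\qquad \norm b_1\le\norm f_1,\qquad
 \norm b_2^2\le\lambda\norm f_1 .
\]
\end{lemma}

\begin{proof}
Suppose that $f\ge0$. The map $w\mapsto(1+\kappa)^{-1}(Qw+f-\lambda)_+$
is a strict contraction of the positive cone of $\ell^1\cap\ell^2$. For
its fixed point $w$, the function $b=f-A_\kappa w$ equals
$\min\{Qw+f,\lambda\}$. So $0\le b\le\lambda$, with $b=\lambda$ on
$\supp w$. Preservation of mass gives
$\norm b_1=\norm f_1-\kappa\norm w_1$, and the three bounds follow. In
general, subtract the decompositions of $f_+$ and $f_-$. The difference
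of the two bounded parts still has modulus at most $\lambda$.
\end{proof}

\begin{proposition}[All heights]\label{prop:multi}
Let $f\in c_{00}$ and $\kappa,T>0$. For $k\in\Z$, set
\[
 t_k=2^kT,\qquad
 N_k=\sum_xm(x)\min\left\{\frac{|f(x)|}{t_k},\frac{f(x)^2}{t_k^2}\right\}.
\]
There are $v_k\in\cF$, vanishing for large $k$, such that
\begin{equation}\label{eq:multi}
 A_\kappa^{-1}f=\sum_{k\in\Z}v_k\quad\text{in }\ell^2,
 \qquad J_{t_k}(v_k)\le20N_k .
\end{equation}
\end{proposition}

\begin{proof}
Let $f_k=f\one_{\{|f|>t_k\}}$, and write $f_k=b_k+A_\kappa w_k$ by
Lemma~\ref{lem:obstacle} at height $t_k$. Then $s(w_k)\le N_k$, and
$w_k=0$ for large $k$. The function $g_k=f-A_\kappa w_k=f-f_k+b_k$
satisfies
\[
 \norm{g_k}_2^2\le2\norm{f-f_k}_2^2+2t_k\norm{f_k}_1=2t_k^2N_k .
\]
Put $v_k=w_k-w_{k+1}=A_\kappa^{-1}(g_{k+1}-g_k)$. As $N_{k+1}\le N_k$, we
have $s(v_k)\le2N_k$, and \eqref{eq:shift} gives
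$\cE(v_k)\le18t_k^2N_k$. Finally,
$\sum_{k\ge l}v_k=A_\kappa^{-1}(f-g_l)$, and
$\norm{g_l}_2^2\le2t_l\norm f_1\to0$ as $l\to-\infty$.
\end{proof}

The next lemma supplies the converse implications.

\begin{lemma}[Square root of a localized function]\label{lem:atom}
For $v\in\cF$ and $t>0$,
\[
 \norm{\Delta^{1/2}v}_1\le2s(v)^{1/2}\cE(v)^{1/2}\le tJ_t(v).
\]
\end{lemma}

\begin{proof}
If $v\ge0$, then $h=v-Qv$ has mass zero and is nonpositive outside
$\supp v$. Hence $\norm h_1=2\norm{h_+}_1\le2s(v)^{1/2}\norm h_2$. For
signed $v$, add the bounds for $v_+$ and $v_-$, and apply
Cauchy--Schwarz with $s(v_+)+s(v_-)=s(v)$ and
$\cE(v_+)+\cE(v_-)\le\cE(v)$. The second inequality is the
arithmetic--geometric mean inequality.
\end{proof}

For $a,b\ge0$, define
\[
 \chi(a,b)=\bigl(\min\{4a-b,\ b,\ 2b-a\}\bigr)_+ .
\]
Then $0\le\chi(a,b)\le\min\{4a,b\}$, and
\begin{equation}\label{eq:plateau}
 \chi(a,b)=b\qquad\text{when }b/2\le a\le b .
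\end{equation}

\begin{lemma}[Truncation]\label{lem:cut}
Let $v\in\cF$. Define either $v^j=\chi(|v|,2^{-j}U)$ for $j\ge0$, where
$0\le U\in\ell^2$, or $v^j=\chi(|v|,2^j)$ for $j\in\Z$. Then
\begin{gather*}
 \sum_js(v^j)\le3s(v),\qquad \sum_j\norm{v^j}_2^2\le48\norm v_2^2,\\
 \sum_j\cE(v^j)\le192\,\cE(v)+48\,\cE(U),
\end{gather*}
where the term $\cE(U)$ is omitted in the second case.
\end{lemma}

\begin{proof}
The function $\chi(a,b)$ vanishes unless $a/2<b<4a$. Thus at most three
of the $v^j$ are nonzero at any vertex, and all of them vanish where $v$
does. This proves the first two bounds. At most six indices contribute
to the energy of a given edge. The last bound now follows from
$|\chi(a,b)-\chi(a',b')|\le4|a-a'|+2|b-b'|$.
\end{proof}

\section{Proofs of the endpoint estimates}\label{sec:endpoint}

\subsection{Summation of the tails}
For $0<\lambda\le1$ we have $H(t/\lambda)\le t\omega(t)/\lambda$.
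Therefore \eqref{eq:profile} gives, for $v\in\cF$,
\begin{equation}\label{eq:truncated}
 \sum_xm(x)\min\{1,|Dv(x)|^2\}
 =\int_0^12\lambda\,m\{|Dv|>\lambda\}\,d\lambda
 \le2t\omega(t)J_t(v).
\end{equation}

\begin{proposition}\label{prop:sum}
Let $t_k=2^kT$, and let $v_1,\dots,v_n\in\cF$ satisfy
$t_kJ_{t_k}(v_k)\le a$. Put $w=\sum_kv_k$ and $S=\bigcup_k\supp v_k$.
Then, with an absolute constant $C$,
\[
 m\{x\notin S:|Dw(x)|>1\}\le Ca\sum_{k=1}^n\omega(t_k).
\]
\end{proposition}

\begin{proof}
Set $U_0=0$ and $U_k=|v_1|+\dots+|v_k|$. Taking absolute values does not
increase energy, so
\begin{equation}\label{eq:partial}
 \cE(U_k)^{1/2}\le\sum_{l\le k}(at_l)^{1/2}\le4(at_k)^{1/2}.
\end{equation}
For $j\ge0$, define
\[
 v_k^j=\chi(|v_k|,2^{-j}U_k),\qquad \phi_{kj}=2^jv_k^j .
\]
Then $0\le\phi_{kj}\le U_k\le U_n$. At a vertex where $v_k\ne0$, there is
$j\ge0$ with $2^{-j-1}U_k<|v_k|\le2^{-j}U_k$. For this $j$,
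\eqref{eq:plateau} gives $\phi_{kj}=U_k$, and so
$U_k|v_k|\le2^{-j}\phi_{kj}^2$. Consequently,
\begin{equation}\label{eq:square}
 U_n^2=\sum_k(U_k^2-U_{k-1}^2)\le2\sum_kU_k|v_k|
 \le2\sum_{k,j}2^{-j}\phi_{kj}^2 .
\end{equation}

Fix $x\notin S$ with $|Dw(x)|>1$. Write $q=|DU_n(x)|^2$ and
$q_{kj}=|D\phi_{kj}(x)|^2$. The functions $w$, $U_n$ and $\phi_{kj}$
vanish at $x$, so \eqref{eq:zero} turns pointwise inequalities between
their squares into inequalities between their gradients at $x$. We obtain
$q>1$, $q_{kj}\le q$ and, from \eqref{eq:square},
\[
 1\le2\sum_{k,j}2^{-j}\frac{q_{kj}}q\le2\sum_{k,j}2^{-j}\min\{1,q_{kj}\}.
\]
Sum over these $x$ with weights $m(x)$, and apply \eqref{eq:truncated} to
$\phi_{kj}$ with $t=2^jt_k$. Since $\omega$ is nonincreasing and
$J_{2^jt_k}(\phi_{kj})=J_{t_k}(v_k^j)$,
\[
 m\{x\notin S:|Dw(x)|>1\}
 \le4\sum_k\omega(t_k)\,t_k\sum_{j\ge0}J_{t_k}(v_k^j).
\]
By Lemma~\ref{lem:cut} and \eqref{eq:partial},
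\[
 t_k\sum_jJ_{t_k}(v_k^j)
 \le192\,t_kJ_{t_k}(v_k)+48\,t_k^{-1}\cE(U_k)\le960\,a .\qedhere
\]
\end{proof}

\subsection{The profile criterion}
\begin{proof}[Proof of Theorem~\ref{thm:dini}]
For $v\in c_{00}$, the identity $Dv=\cR\Delta^{1/2}v$ and
Lemma~\ref{lem:atom} give $m\{|Dv|>1\}\le W(G)\,tJ_t(v)$. This is the
lower bound.

For the upper bound, take $f\in c_{00}$ and the decomposition
\eqref{eq:multi}. With $a=20\norm f_1$, we have $t_kJ_{t_k}(v_k)\le a$
for every $k$. Put $w=\sum_{k\ge1}v_k$, $u=\sum_{k\le0}v_k$ and
$S=\bigcup_{k\ge1}\supp v_k$. Summing geometric series gives
$\cE(u)\le16aT$ and $m(S)\le a/T$. By Chebyshev's inequality and
Proposition~\ref{prop:sum},
\begin{align*}
 m\{|DA_\kappa^{-1}f|>2\}
 &\le\cE(u)+m(S)+m\{x\notin S:|Dw(x)|>1\}\\
 &\le Ca\Bigl(T+\sum_{k\ge1}\omega(2^kT)\Bigr).
\end{align*}
The last sum is at most $(\log2)^{-1}\int_T^\infty\omega(t)\,dt/t$.
Rescale $f$ to reach any other level, and let $\kappa\downarrow0$.
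\end{proof}

\subsection{The capacitary criterion}
\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Let $f\in\ell^1$ be admissible for $\capa(B)$. Choose
$0\le f_n\in c_{00}$ increasing to $f$, and set
$u_n=\sum_{j\le n}Q_B^j(\one_{B^c}f_n)$. These functions lie in
$\ell^1\cap\ell^2$, vanish on $B$, and increase to $\cG_Bf$. By
\eqref{eq:zero}, $|Du_n|>1$ on $B$ for large $n$. Also
\[
 \Delta^{1/2}u_n\le(I-Q_B)u_n\le f .
\]
The left side has mass zero, so its $\ell^1$ norm is at most
$2\norm f_1$. Hence $m(B)\le2W(G)\norm f_1$, and $K(G)\le2W(G)$.

Conversely, write $f=b+A_\kappa w$ by Lemma~\ref{lem:obstacle} at height
$1$. Let $B$ be a finite nonempty subset of $\{w=0,\ |Dw|>1\}$. From
$(1+\kappa)w=Q_Bw+\one_{B^c}(f-b)$ and the Neumann series, we get
$|w|\le\cG_B|f-b|$. Thus $|f-b|$ is admissible for $B$, and
$m(B)\le2K(G)\norm f_1$. Taking the supremum over $B$ yields
\[
 m\{|DA_\kappa^{-1}f|>2\}\le\norm b_2^2+s(w)+2K(G)\norm f_1
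 \le(2+2K(G))\norm f_1 .
\]
Rescaling and letting $\kappa\downarrow0$ proves the upper bound.
\end{proof}

\section{Proofs of the strong estimates}\label{sec:strong}

This section proves Theorem~\ref{thm:strong}. We show that
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i) and that
(i)$\Leftrightarrow$(iv), and then determine the range of exponents.

\subsection{From the support estimate to the semigroup}
Assume (i). For $k\in\Z$, let
$\tau_k(a)=\int_0^a\one_{\{2^k<|r|\le2^{k+1}\}}\,dr$. Given real $a,b$,
put $d_k=|\tau_k(a)-\tau_k(b)|$. With
$\varphi(a)=|a|^{p-1}\operatorname{sgn}a$, we have
\begin{equation}\label{eq:scalar}
 |a-b|\le8\sup_kd_k,\qquad
 \sum_k2^{k(p-2)}d_k^2\le\frac2{p-1}(a-b)(\varphi(a)-\varphi(b)).
\end{equation}
For the first inequality we may assume $a\ge|b|$. The top quarter of
$[b,a]$ then lies in $[a/2,a]$, which meets at most two of the intervals
$(2^k,2^{k+1}]$. For the second, use $d_k\le|a-b|$, together with
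$2^{k(p-2)}\le2|r|^{p-2}$ for $2^k<|r|\le2^{k+1}$.

Let $v\in c_{00}$ and $u_k=\tau_k\circ v$. Then
$\sum_k2^{kp}s(u_k)\le2\norm v_p^p$, and \eqref{eq:scalar} gives
$|Dv|^2\le64\sum_k|Du_k|^2$ and
\[
 \sum_k2^{k(p-2)}\cE(u_k)\le\frac2{p-1}\langle\Delta v,\varphi(v)\rangle
 \le\frac2{p-1}\norm{\Delta v}_p\norm v_p^{p-1}.
\]
Since $p/2<1$, condition (i) and H\"older's inequality imply
\begin{align*}
 \norm{Dv}_p^p
 &\le C\sum_k\bigl(2^{kp}s(u_k)\bigr)^{1-p/2}
              \bigl(2^{k(p-2)}\cE(u_k)\bigr)^{p/2}\\
 &\le C\norm v_p^{p/2}\norm{\Delta v}_p^{p/2}.
\end{align*}
This is (ii). It extends to $\ell^p\cap\ell^2$, because $\Delta$ is
bounded on $\ell^p$. A symmetric Markov semigroup satisfies
$\norm{\Delta e^{-t\Delta}}_{p\to p}\le C_p/t$ for $1<p<\infty$
\cite[Chapter~III]{Stein1970}. Applying (ii) to $e^{-t\Delta}v$ therefore
gives (iii).

\subsection{From the semigroup to the support estimate}
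Assume (iii) with constant $C_0$. Fix $\eta>0$ and put
$\cE_\eta(v)=\cE(v)+\eta\norm v_2^2$. Let $L$ be the least constant such
that
\[
 \norm{Dv}_p^p\le L\,s(v)^{1-p/2}\cE_\eta(v)^{p/2}\qquad(v\in\cF).
\]
This constant is finite. Indeed, writing $v=e^{-\Delta}e^\Delta v$, we get
\[
 \norm{Dv}_p\le e^2C_0\norm v_p\le e^2C_0s(v)^{1/p-1/2}\norm v_2 .
\]
We shall bound $L$ independently of $\eta$.

Take $0\ne v\in\cF$, scaled so that $\cE_\eta(v)=s(v)$. For a parameter
$\delta>0$ and $j\in\Z$, define
\[
 v^j=\chi(|v|,2^j),\qquad F_j=e^{-\delta4^j\Delta}v^j,\qquad
 h_j=v^j-F_j ,
\]
and let $r_j=(|h_j|-2^{j-2})_+\operatorname{sgn}h_j$. Since
$0\le v^j\le2^j$, condition (iii) gives
\begin{equation}\label{eq:smooth}
 \norm{DF_j}_p^p\le C_0^p\delta^{-p/2}s(v^j).
\end{equation}
The spectral theorem gives $\norm{h_j}_2^2\le\delta4^j\cE(v^j)$ and
$\cE_\eta(h_j)\le\cE_\eta(v^j)$. Hence $s(r_j)\le16\delta\,\cE(v^j)$ by
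Chebyshev's inequality, and $\cE_\eta(r_j)\le\cE_\eta(v^j)$. By the
definition of $L$,
\begin{equation}\label{eq:rough}
 \norm{Dr_j}_p^p\le L(16\delta)^{1-p/2}\cE_\eta(v^j).
\end{equation}

Suppose that $v(x)=0$ and $2^{j-1}<|v(y)|\le2^j$. Then
$v^j(y)-v^j(x)=2^j$. As $F_j+r_j$ is uniformly within $2^{j-2}$ of $v^j$,
its values at $x$ and $y$ differ by at least $|v(y)|/2$. Therefore,
outside $\supp v$,
\[
 |Dv|^p\le\Bigl(4\sum_j|D(F_j+r_j)|^2\Bigr)^{p/2}
 \le8\sum_j\bigl(|DF_j|^p+|Dr_j|^p\bigr).
\]
The contribution of $\supp v$ to $\norm{Dv}_p^p$ is at most $s(v)$, by
H\"older's inequality. Sum \eqref{eq:smooth} and \eqref{eq:rough} by
Lemma~\ref{lem:cut}, divide by $s(v)$, and take the supremum over $v$.
The result is
\[
 L\le1+24\,C_0^p\delta^{-p/2}+1536\,(16\delta)^{1-p/2}L .
\]
Choose $\delta=\delta(p)$ so that the last term is at most $L/2$. Then
$L\le C_p(1+C_0^p)$, and (i) follows as $\eta\downarrow0$.

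\subsection{Restricted strong type}
Condition (i) implies
\begin{equation}\label{eq:LpJ}
 \norm{Dv}_p^p\le Ct^pJ_t(v)\qquad(v\in\cF,\ t>0).
\end{equation}
Let $f\in c_{00}$ with $\norm f_\infty=1$, and apply
Proposition~\ref{prop:multi} with $T=1$. Since
$N_k\le s(f)\min\{2^{-k},4^{-k}\}$,
\begin{equation}\label{eq:restricted}
 \norm{DA_\kappa^{-1}f}_p\le\sum_k\norm{Dv_k}_p
 \le Cs(f)^{1/p}\sum_{k\in\Z}2^k\min\{2^{-k},4^{-k}\}^{1/p}.
\end{equation}
The series converges because $1<p<2$. This proves (iv).

Conversely, assume (iv). In proving (i) we may suppose that $\cE(v)>0$
and scale $v$ so that $\cE(v)=s(v)$. Put $h=\Delta^{1/2}v$.
Lemma~\ref{lem:atom} and Chebyshev's inequality give
$m\{|h|>2^k\}\le2s(v)\min\{2^{-k},4^{-k}\}$. Apply (iv) to each function
$h\one_{\{2^k<|h|\le2^{k+1}\}}$ and add the results. The series in
\eqref{eq:restricted} appears again, and
$\norm{Dv}_p=\norm{\cR h}_p\le Cs(v)^{1/p}$. This is (i).

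\subsection{The range of exponents}
We use the following form of the $J$-method of real interpolation
\cite{BL}.

\begin{lemma}\label{lem:J}
Let $1\le p<q<2$. Suppose that $h_k\ge0$, $k\in\Z$, satisfy
$\norm{h_k}_p^p\le2^{kp}\rho_k$ and $\norm{h_k}_2^2\le4^k\rho_k$. Then
$\norm{\sum_kh_k}_q^q\le C_{p,q}\sum_k2^{kq}\rho_k$.
\end{lemma}

\begin{proof}
Define $\beta\ge0$ by
$\beta^q=\sum_k(2^{k(q-p)}h_k^p+2^{k(q-2)}h_k^2)$. Where
$0<\beta<\infty$,
\[
 h_k\le\beta\min\{(2^k/\beta)^{1-q/p},(2^k/\beta)^{1-q/2}\}.
\]
The two exponents have opposite signs, so $\sum_kh_k\le C_{p,q}\beta$.
Finally, $\norm\beta_q^q\le2\sum_k2^{kq}\rho_k$.
\end{proof}

Assume (i), and let $p<q<2$. Use \eqref{eq:multi} with $T=1$, and apply
Lemma~\ref{lem:J} to $h_k=|Dv_k|$. By \eqref{eq:LpJ},
\begin{equation}\label{eq:strong}
 \norm{DA_\kappa^{-1}f}_q^q\le C\sum_k2^{kq}J_{2^k}(v_k)
 \le C\sum_k2^{kq}N_k\le C\norm f_q^q .
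\end{equation}
The last step sums two geometric series at each vertex. Thus $\cR$ is
bounded on $\ell^q$. In the other direction, boundedness on $\ell^p$
plainly implies (iv).

If $p_*<p<2$, then $\int_0^\infty H(t)t^{-p-1}\,dt<\infty$; near zero use
$H(t)\le t^2$. By \eqref{eq:profile},
\[
 \norm{Dv}_p^p\le pJ_1(v)\int_0^\infty H(t)t^{-p-1}\,dt .
\]
Scaling $v$ so that $\cE(v)=s(v)$ gives (i). Hence $\cR$ is bounded on
$\ell^q$ for all $q\in(p_*,2]$. Conversely, suppose that $\cR$ is of weak
type $(p,p)$ with $1\le p<2$. By Marcinkiewicz interpolation it is
bounded on $\ell^q$ for $p<q<2$. Then \eqref{eq:LpJ} holds with exponent
$q$, so $H(t)\le C_qt^q$. Thus $p_*\le p$, and
Theorem~\ref{thm:strong} is proved.\qed

\section{Examples and optimality}\label{sec:examples}

\subsection{Long-range walks}
Here $|\cdot|$ denotes the maximum norm on $\Z^d$.

\begin{proposition}\label{prop:lattice}
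Let $V=\Z^d$ and $\alpha>0$. Suppose that there are no loops and that
$\mu_{xy}\le C|x-y|^{-d-\alpha}$. Assume either that
$\mu_{xy}\ge c|x-y|^{-d-\alpha}$ for all $x\ne y$, or that $\alpha>2$ and
$\mu_{xy}\ge c$ for nearest neighbors. Then
$H(t)\le Ct^{2d/(d+\alpha)}$ for $t\ge1$. In particular, $\cR$ is of weak
type $(1,1)$ if $\alpha>d$.
\end{proposition}

\begin{proof}
In both cases $m$ is comparable to counting measure, and
\[
 \sum_{x\ne y}|x-y|^{-d-\alpha}|v(x)-v(y)|^2\le C\cE(v).
\]
In the second case this follows from
$\sum_x|v(x+z)-v(x)|^2\le C|z|^2\cE(v)$.

Let $v\in c_{00}$ and $S=\supp v$. For $y\in S$, let $\rho(y)\ge1$ be the
least integer such that $S$ fills at most half of the cube of radius
$\rho(y)$ about $y$. The preceding inequality gives
$\sum_{y\in S}v(y)^2\rho(y)^{-\alpha}\le C\cE(v)$. By minimality, this
cube contains at least $\rho(y)^d/2$ points of $S$. For $L\ge1$, the
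Vitali covering lemma therefore shows that
$S_L=\bigcup_{y\in S}\{x:|x-y|\le L\rho(y)\}$ has measure at most
$CL^ds(v)$. Moreover,
\[
 \sum_{x\notin S_L}m(x)|Dv(x)|^2
 \le C\sum_{y\in S}v(y)^2(L\rho(y))^{-\alpha}\le CL^{-\alpha}\cE(v).
\]
Hence $H(t)\le C(L^d+L^{-\alpha}t^2)$. Take $L=t^{2/(d+\alpha)}$ and
apply Theorem~\ref{thm:dini}.
\end{proof}

Under the two-sided bound, testing on $t\one_{\{0\}}$ gives the reverse
estimate for $H(t)$ when $t$ is large. So
$p_*=\max\{1,2d/(d+\alpha)\}$. For $\alpha<2$, this agrees with the
Euclidean exponent of \cite{Stein1961}.

\subsection{Weak edges to heavy vertices}
The counterexamples have bounded degree and contain adjacent pairs
$(z_k,y_k)$, with distinct $z_k$, such that $m(x)\le Cm(y)$ for every
other ordered pair $(x,y)$ of adjacent vertices. Let $D'v$ be obtained
from $Dv$ by setting to zero the coordinate $y_k$ in the fiber over
$z_k$, for every $k$. Then
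\begin{equation}\label{eq:Dprime}
 m\{D'v\ne0\}\le Cs(v).
\end{equation}
As in \cite{Wang}, Lemma~\ref{lem:obstacle} and \eqref{eq:Dprime} give
\begin{equation}\label{eq:Dprime-weak}
 m\{|D'A_\kappa^{-1}f|>\lambda\}\le\lambda^{-2}\norm b_2^2+Cs(w)
 \le C\lambda^{-1}\norm f_1 .
\end{equation}

For parts (a) and (b), start with a base graph of bounded degree, with
vertex measure $m^0$, in which adjacent vertices have comparable masses.
Mark distinct vertices $y_k$, and choose numbers $M_k\ge m^0(y_k)/3$ and
$0<\varepsilon_k\le\min\{M_k,m^0(y_k)\}$. For each $k$, add a ray with
initial vertex $z_k$ and successive edge weights $M_k,2M_k,4M_k,\dots$,
and join $z_k$ to $y_k$ by an edge of weight $\varepsilon_k$. Then
\eqref{eq:Dprime} holds, and $M_k\le m(z_k)\le2M_k$. With
$\sigma_k=(\varepsilon_k/M_k)^{1/2}$,
\begin{equation}\label{eq:bridge}
 \tfrac12\sigma_k|v(y_k)-v(z_k)|\le|(D-D')v(z_k)|
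 \le\sigma_k|v(y_k)-v(z_k)| .
\end{equation}

The Green kernel $g(x,y)=\sum_nP^n(x,y)/m(y)$ is symmetric and is at most
$g(y,y)$, the effective resistance from $y$ to infinity
\cite[Chapter~2]{LP}. The $k$th ray has resistance $2/M_k$. Hence the
graph is transient, and
\begin{equation}\label{eq:green}
 g(x,z_k)\le2/M_k\qquad(x\in V).
\end{equation}
Let $a_n=4^{-n}\binom{2n}n$ be the Taylor coefficients of $(1-z)^{-1/2}$.
They satisfy $\frac12(n+1)^{-1/2}\le a_n\le1$. As $\kappa\downarrow0$,
the kernel of $A_\kappa^{-1}=\sum_j(1+\kappa)^{-j-1}Q^j$ increases to
that of $\sum_jQ^j=\sum_na_nP^n$. For the unit mass
$f_o=\one_{\{o\}}/m(o)$, it follows that $\cR f_o=DF_o$, where
\[
 F_o(x)=\sum_na_n\frac{P^n(o,x)}{m(x)}\le g(o,x).
\]
By \eqref{eq:bridge} and \eqref{eq:green},
\begin{equation}\label{eq:lower}
 |\cR f_o(z_k)|\ge\tfrac12\sigma_k\bigl(F_o(y_k)-2/M_k\bigr).
\end{equation}

\subsection{The integral condition}
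\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Sufficiency follows from Theorem~\ref{thm:dini}, since
$\omega(t)\le C\psi(t)/t$ for $t\ge1$. Suppose that the integral
diverges. Normalize $\psi(1)=1$, so that $1\le\psi(t)\le t$. Then
$\sum_{j\ge0}\psi(32^{j+1})/32^{j+1}=\infty$. Divide the nonnegative
integers into consecutive finite intervals $I_1,I_2,\dots$ such that the
part of this sum over $I_i$ is at least $i$. For $k\in I_i$, put
\[
 t_k=32^{\min I_i+\max I_i+1-k}.
\]
The sequence $(t_k)$ is a rearrangement of $32,32^2,\dots$. The product
$32^kt_k$ has a constant value $1/\lambda_i$ on $I_i$, and
$\sum_{k\in I_i}\psi(t_k)/t_k\ge i$.

The base graph is the path $0,1,2,\dots$ with weights
$\mu_{k,k+1}=8^k$, together with one leaf attached to each $k$ by an edge
of weight $32^k$. Thus $32^k\le m^0(k)\le3\cdot32^k$. Take
\[
 y_k=k,\qquad M_k=32^k\psi(t_k),\qquad
 \varepsilon_k=8^k\psi(t_k)/t_k^2,
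\]
so that $\sigma_k=2^{-k}/t_k$.

We first bound the profile. Let $v\in c_{00}$ and $t\ge1$. By
\eqref{eq:bridge}, a vertex with $|Dv|>1$ either lies in
$\supp v\cup\{D'v\ne0\}$ or is some $z_k$ with $\sigma_k|v(k)|>1$. For
such $k$, we have $v(k)\ne0$ and
\[
 M_k\le32^k\psi(t)(1+t_k^2/t^2)
 \le\psi(t)\bigl(m(k)+t^{-2}8^kv(k)^2\bigr).
\]
By the triangle inequality, $X=(\sum_k8^kv(k)^2)^{1/2}$ satisfies
$X\le\cE(v)^{1/2}+8^{-1/2}X$, so $X^2\le C\cE(v)$. Summing over $k$ and
using \eqref{eq:Dprime} gives $H(t)\le C\psi(t)$.

Next we bound $F_0(k)$ from below. Let $\widehat P$ be the restriction of
the matrix $P$ to the base graph, and put
$\widehat g(x,y)=\sum_n\widehat P^n(x,y)/m(y)$. This kernel is at most
the Green kernel $g^0$ of the base graph. On the path,
\[
 g^0(k,l)=r_{\max\{k,l\}},\qquad r_k=\sum_{j\ge k}8^{-j}=\tfrac87\,8^{-k},
\]
and the value is the same when $l$ is replaced by its leaf. The energy
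forms of the two kernels differ by $\sum_l\varepsilon_lv(l)^2$. The
resolvent identity, applied on finite sets and then passed to the
monotone limit, gives
\[
 \widehat g(0,k)=g^0(0,k)-\sum_l\widehat g(0,l)\varepsilon_lg^0(l,k)
 \ge r_k\Bigl(1-\sum_l\varepsilon_lr_l\Bigr)\ge\frac{r_k}2 .
\]
Here we used $\sum_l\varepsilon_lr_l\le\frac87\sum_l1/t_l<\frac12$. Thus
the numbers $\pi_n=\widehat P^n(0,k)/m(k)$ satisfy
$\sum_n\pi_n\ge c\,8^{-k}$, while
\[
 \sum_n(n+1)\pi_n=\sum_x\widehat g(0,x)\widehat g(x,k)m(x)
 \le C\sum_l32^lr_lr_{\max\{k,l\}}\le C2^{-k}.
\]
By H\"older's inequality,
\[
 F_0(k)\ge\frac12\sum_n\frac{\pi_n}{\sqrt{n+1}}
 \ge\frac{(\sum_n\pi_n)^{3/2}}{2(\sum_n(n+1)\pi_n)^{1/2}}\ge c\,16^{-k}.
\]
Since $M_k\ge32^k$, inequality \eqref{eq:lower} now yields
$|\cR f_0(z_k)|>c\lambda_i$ for all $k\in I_i$, once $i$ is large.
Therefore
\[
 \lambda_i\,m\{|\cR f_0|>c\lambda_i\}\ge\lambda_i\sum_{k\in I_i}M_k
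 =\sum_{k\in I_i}\frac{\psi(t_k)}{t_k}\ge i ,
\]
and $W(G)=\infty$.
\end{proof}

\subsection{Instability of the endpoint}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
The base graph is $\Z^2$ with weights
\[
 \mu_{x,x+e_1}=(1+\theta)2^{x_1+x_2},\qquad
 \mu_{x,x+e_2}=(1-\theta)2^{x_1+x_2}.
\]
Its measure $m^0(x)=3\cdot2^{x_1+x_2}$ does not depend on $\theta$. Under
the base walk, $x_1-x_2$ has independent increments, equal to $\pm1$ with
probabilities $\frac12\pm\frac\theta6$. Let $P_0$ be the transition
matrix of the base walk for $\theta=0$.

Mark the vertices $y_{ik}=(10^i+k,10^i+k)$ for $i\ge1$ and $|k|\le i$.
Write $o_i=y_{i0}$ and
\[
 \beta_{ik}=\sum_{n\le2i}a_nP_0^n(o_i,y_{ik})>0 .
\]
Simple random walk on $\Z$ is at its starting point at time $2l$ with
probability $a_l$. Hence
\begin{equation}\label{eq:beta}
 \sum_{|k|\le i}\beta_{ik}=\sum_{l\le i}a_{2l}a_l\longrightarrow\infty .
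\end{equation}
For every $\theta$, attach rays with
\[
 M_{ik}=\frac{\beta_{ik}}{\lambda_i},\qquad
 \varepsilon_{ik}=\frac{m^0(y_{ik})^2}{M_{ik}},\qquad
 \sigma_{ik}=\frac{m^0(y_{ik})}{M_{ik}}
            =\frac{\varepsilon_{ik}}{m^0(y_{ik})}.
\]
Here $\lambda_i>0$ is chosen so small that $\sum_k\sigma_{ik}\le2^{-i}$
and $\sigma_{ik}\le\beta_{ik}/20$. This defines $G_\theta$.

Let $\theta=0$. A base path of length at most $2i$ from $o_i$ meets no
marked vertex with a different first index. Along it,
$m\le(1+2^{-i})m^0$. Since $(1+2^{-i})^{2i+1}<5$, keeping only these
paths gives $F_{o_i}(y_{ik})\ge\beta_{ik}/(5m^0(y_{ik}))$. Also
$2/M_{ik}\le\beta_{ik}/(10m^0(y_{ik}))$. By \eqref{eq:lower},
$|\cR f_{o_i}(z_{ik})|\ge\lambda_i/20$. It follows that
$W(G_0)\ge\frac1{20}\sum_k\beta_{ik}$ for every $i$, and
\eqref{eq:beta} gives $W(G_0)=\infty$.

Now let $\theta>0$. The sum $\sum_{i,k}g(x,y_{ik})m^0(y_{ik})$ is the
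expected number of times that the walk from $x$ leaves a marked vertex
along a base edge. An excursion into a ray either returns to its point of
attachment or never returns. The successive steps along base edges
therefore form a base walk, possibly stopped. The expected number of
visits of the base walk to the diagonal is at most $3/\theta$, because
$x_1-x_2$ has drift $\theta/3$. Together with \eqref{eq:green}, this
gives
\[
 \sum_{i,k}m^0(y_{ik})\bigl(g(x,y_{ik})+g(x,z_{ik})\bigr)
 \le\frac3\theta+2\qquad(x\in V).
\]
For $F=A_\kappa^{-1}f$ we have $|F(y)|\le\sum_xg(x,y)|f(x)|m(x)$. By
\eqref{eq:bridge},
\[
 \norm{(D-D')F}_1
 \le2\sum_{i,k}m^0(y_{ik})\bigl(|F(y_{ik})|+|F(z_{ik})|\bigr)
 \le\Bigl(\frac6\theta+4\Bigr)\norm f_1 .
\]
Combining this with \eqref{eq:Dprime-weak} proves that
$W(G_\theta)<\infty$.
\end{proof}

\subsection{Failure at the critical exponent}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(c)}]
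Start with the path $1,2,\dots$ with weights $\mu_{n,n+1}=n^{p-1}$.
Choose integers $L_i$ with $L_i^{p-1}\ge4^i$, and set
$n_0=\varepsilon_0=1$. Given $n_{i-1}$ and $\varepsilon_{i-1}$, take an
integer $k_i$ with $2^{k_i}\ge n_{i-1}$. Then take an integer
$n_i\ge2^{k_i+L_i}$ so large that the number $\varepsilon_i$ defined by
\[
 n_i^{(p-1)(1-p/2)}\varepsilon_i^{p/2}=2^{-i}
\]
is at most $\min\{\varepsilon_{i-1}/2,\,2^{(k_i+L_i)(p-2)}\}$. Note that
$n_i\ge16^i$. For each $i\ge1$, join $y_i=i$ to $z_i=n_i$ by an edge of
weight $\varepsilon_i$. The degrees are at most four and
$n^{p-1}\le m(n)\le4n^{p-1}$, so \eqref{eq:Dprime} holds.

Let $v\in c_{00}$. If $v(a)\ne0$ and $a+l$ is the first zero of $v$ to
the right of $a$, then
\[
 s(v)\ge\sum_{n=a}^{a+l-1}n^{p-1}\ge\frac{l^p}p,\qquad
 v(a)^2\le\cE(v)\sum_{n=a}^{a+l-1}n^{1-p}\le\frac{l^{2-p}}{2-p}\,\cE(v).
\]
Hence $\norm v_\infty^p\le Cs(v)^{1-p/2}\cE(v)^{p/2}$. Outside
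$\supp v\cup\{D'v\ne0\}$, only the vertices $n_i$ contribute to
$\norm{Dv}_p^p$, and their contribution is at most
$C\sum_i2^{-i}|v(i)|^p\le C\norm v_\infty^p$. On that set, use H\"older's
inequality and \eqref{eq:Dprime}. This proves (i), and hence (ii)--(iv).

For $k_i\le k<k_i+L_i$, put $u_k(n)=\min\{1,(2-2^{-k}n)_+\}$. This
function equals $1$ at both ends of each of the first $i-1$ added edges.
The remaining added edges have total weight at most $2\varepsilon_i$.
Thus $s(u_k)\le C2^{kp}$ and $\cE(u_k)\le C4^{-k}2^{kp}$, and
Lemma~\ref{lem:atom} gives $\norm{\Delta^{1/2}u_k}_1\le C2^{-k}2^{kp}$.
Let $F$ be the sum of these $L_i$ functions. Apply Lemma~\ref{lem:J} with
exponents $1$ and $p$, taking $h_{-k}=|\Delta^{1/2}u_k|$ and
$\rho_{-k}=C2^{kp}$. We obtain $\norm{\Delta^{1/2}F}_p^p\le CL_i$. On the
other hand, $F(i)=L_i$ and $F(n_i)=0$, so
\[
 m(n_i)\,|\cR\Delta^{1/2}F(n_i)|^p\ge c\,2^{-i}L_i^p\ge c\,2^iL_i .
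\]
Letting $i\to\infty$ shows that $\cR$ is not of weak type $(p,p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDH}
P. Auscher, T. Coulhon, X. T. Duong, and S. Hofmann,
\emph{Riesz transform on manifolds and heat kernel regularity},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 911--957.

\bibitem{BCLS}
D. Bakry, T. Coulhon, M. Ledoux, and L. Saloff-Coste,
\emph{Sobolev inequalities in disguise},
Indiana Univ. Math. J. \textbf{44} (1995), 1033--1074.

\bibitem{BL}
J. Bergh and J. L\"ofstr\"om,
\emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CCFR}
L. Chen, T. Coulhon, J. Feneuil, and E. Russ,
\emph{Riesz transform for $1\le p\le2$ without Gaussian heat kernel bound},
J. Geom. Anal. \textbf{27} (2017), 1489--1514.

\bibitem{CCH}
L. Chen, T. Coulhon, and B. Hua,
\emph{Riesz transforms for bounded Laplacians on graphs},
Math. Z. \textbf{294} (2020), 397--417.

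\bibitem{CJLL}
R. Chen, R. Jiang, B. Li, and H.-Q. Li,
\emph{The Coulhon--Duong conjecture for the Riesz transform on complete
Riemannian manifolds}, arXiv:2609.23503 (2026).

\bibitem{CD}
T. Coulhon and X. T. Duong,
\emph{Riesz transform and related inequalities on noncompact Riemannian
manifolds}, Comm. Pure Appl. Math. \textbf{56} (2003), 1728--1751.

\bibitem{Dungey}
N. Dungey,
\emph{A Littlewood--Paley--Stein estimate on graphs and groups},
Studia Math. \textbf{189} (2008), 113--129.

\bibitem{JMP}
M. Junge, T. Mei, and J. Parcet,
\emph{Noncommutative Riesz transforms---dimension free bounds and Fourier
multipliers}, J. Eur. Math. Soc. \textbf{20} (2018), 529--595.

\bibitem{LP}
R. Lyons and Y. Peres,
\emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{Mazya}
V. G. Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem{OSS}
Y. Ouyang, D. Spector, and C. B. Stockdale,
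\emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz
transform on $\mathbb R^n$}, arXiv:2608.18068 (2026).

\bibitem{Russ}
E. Russ, \emph{Riesz transforms on graphs for $1\le p\le2$},
Math. Scand. \textbf{87} (2000), 133--160.

\bibitem{Stein1961}
E. M. Stein,
\emph{The characterization of functions arising as potentials},
Bull. Amer. Math. Soc. \textbf{67} (1961), 102--104.

\bibitem{Stein1970}
E. M. Stein,
\emph{Topics in harmonic analysis related to the Littlewood--Paley theory},
Princeton University Press, 1970.

\bibitem{SW}
E. M. Stein and N. J. Weiss,
\emph{On the convergence of Poisson integrals},
Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\bibitem{Wang}
Z. Wang, \emph{Endpoint Riesz transforms on normalized graphs},
arXiv:2609.28531 (2026).

\end{thebibliography}

\end{document}
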